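\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\koniec}{\begin{flushright}$\Box$\end{flushright}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Th}{\Theta}
\newcommand{\wt}{\widetilde}
\def\be{\begin{equation}}
\def\ee{\end{equation}}


\begin{document}

\title[Twistor lines from initial data]{Twistor lines from initial data:
torsion--free ODEs and heavenly equations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
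Casey, Dunajski and Tod showed that the pair of second order ODEs for the twistor lines
of an anti--self--dual Ricci--flat metric has a potential whose initial value is
Pleba\'nski's second heavenly function. We remove the restrictions on the Ricci tensor and
on the dimension. For any number of equations we find exactly which smooth initial data
extend to a system with vanishing Wilczynski invariants, and we describe all extensions.
We then give a potential form of the ODEs with a cosmological constant, and prove that it
describes precisely the anti--self--dual Einstein metrics and their para--quaternionic
K\"ahler analogues in dimension $4n$. The potential obeys an explicit second order
evolution equation. This equation can be solved if and only if its initial value satisfies
a deformation of the second heavenly system, which thus governs all these metrics locally.
\end{abstract}

\maketitle

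\section{Introduction}
A system of $m\geq 2$ second order ODEs
\be\label{system}
\frac{d^2Y^A}{dX^2}=F^A\Big(X,Y,\frac{dY}{dX}\Big),\qquad A=0,\dots,m-1,
\ee
singles out a $2m$--parameter family of curves in a space $\TT$ with coordinates $(X,Y^A)$.
It is called {\em torsion--free} if its Wilczynski invariants vanish. By a theorem of Grossman
\cite{Gro}, the curves are then the twistor lines of a half--flat Segre structure on the
space of solutions $M$. For $m=2$ this is an anti--self--dual (ASD) conformal structure of
signature $(2,2)$, and we shall speak of an {\em ASD structure} for every $m$.

Passing from the ODEs to the geometry takes only differentiation. The way back is harder.
Casey, Dunajski and Tod \cite[Theorem 5.1]{CDT} found that for a four--dimensional
Ricci--flat ASD metric the system is
\be\label{cdt}
Y''=2\frac{\p\Lambda}{\p Z'},\qquad Z''=-2\frac{\p\Lambda}{\p Y'},
\ee
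where the initial value of $-\Lambda$ solves the second heavenly equation \cite{Pl75}, and the
dependence on $X$ is to be found from the Wilczynski conditions. These conditions are
overdetermined, and the existence and uniqueness of their solution are not examined in
\cite{CDT}. One would like to know how much of this picture is valid for an arbitrary ASD
structure. We shall give the following local answer.
\begin{itemize}
\item No condition on the Ricci tensor or on $m$ is needed to recover the system from
its initial value. Smooth functions $f^A$ are the values of $F^A$ at $X=0$ for a torsion--free
system if and only if they satisfy the constraints (\ref{con1}), (\ref{con2}). The system is
unique up to point transformations of the form $\mathrm{id}+O(X^3)$
(Theorem \ref{thm_general}).
\item One potential suffices for every ASD Einstein metric, and for every para--quaternionic
K\"ahler metric in dimension $4n$. The twistor lines are the solutions of
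\be\label{potsys}
\dot X=1-kY_AP^A,\qquad \dot Y^A=P^A,\qquad \dot P_A=2\frac{\p\Lambda}{\p P^A},
\ee
where indices are lowered with a constant symplectic form, and the constant $k$ is
proportional to the scalar curvature. The function $\Lambda(X,Y,P)$ satisfies
\be\label{evol}
\frac{d}{dt}\frac{\p\Lambda}{\p P^A}
=3\Big(\frac{\p\Lambda}{\p Y^A}-kY_A\frac{\p\Lambda}{\p X}\Big)
-4k\Big(3\Lambda-P^B\frac{\p\Lambda}{\p P^B}\Big)P_A,
\ee
with $d/dt$ the derivative along (\ref{potsys}). The initial value problem for (\ref{evol})
is solvable exactly when $\Lambda|_{X=0}$ satisfies the heavenly system (\ref{heav})
(Theorem \ref{thm_einstein}). The theorem of \cite{CDT} is the case $n=1$, $k=0$.
\item The potential form goes no further: if (\ref{potsys}) is torsion--free for some
function $\Lambda$, then its ASD structure is that of an Einstein metric
(Theorem \ref{thm_sharp}).
\end{itemize}

Several parts of this programme have predecessors. For $m=2$ the constraints are the master
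equations of Dunajski, Ferapontov and Kruglikov \cite{DFK}, who proved that they describe all
ASD conformal structures, and observed that their metric results from evaluating a
torsion--free pair at $X=0$. Kry\'nski \cite{Kr} identified the systems of $m$ equations which
correspond to para--hypercomplex structures. The heavenly system for $k=0$ and $n>1$ is
well known \cite{Tak}. For $k\neq0$ and $n=1$, equations of the second heavenly type go back
to the hyper--heavenly formalism \cite{FP}. Dunajski and Moy \cite{DMoy} have recently proved
that the equation of Lipstein and Nagy \cite{LN} gives all complex ASD Einstein metrics,
and Moy \cite{Moy} has computed the twistor contact form in that gauge. These two papers concern
dimension four, and do not treat the ODEs. As far as we know (\ref{potsys}) and (\ref{evol})
with $k\neq0$ are new even for $n=1$, and no system of the second heavenly type was available
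for $k\neq0$ and $n>1$.

Sections \ref{sec_inv} and \ref{sec_tw} recall the Wilczynski invariants and the twistor
correspondence in a form which allows any parametrisation of the curves.
In section \ref{sec_general} we solve the initial value problem for general torsion--free
systems. Section \ref{sec_einstein}, which contains most of the work, deals with the
potential. In section \ref{sec_ex} we give examples, and in particular find the
$X$--dependence of the potential for the Sparling--Tod metric.

All statements are local, and neighbourhoods are shrunk without comment. Functions are of class
$C^\infty$. The proofs apply equally to real analytic and to holomorphic data, and hence to the
complexifications of Riemannian quaternionic K\"ahler metrics.

\section{Systems of ODEs and their invariants}\label{sec_inv}
Write $P^A=dY^A/dX$, and let $F_P$ and $F_Y$ be the Jacobian matrices of $F$. The system
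(\ref{system}) is torsion--free when the matrix
\be\label{wil}
T=\frac12\frac{d}{dX}F_P-\frac14F_P^2-F_Y
\ee
is a multiple of the identity $\I$.

We shall need parameters other than $X$. Fix a one--form $\theta=dX+\theta_A(X,Y)dY^A$, and
parametrise the curves by $dt=\theta$. The system becomes a vector field $V$ on a space $\FF$
with coordinates $(X,Y,P)$, such that
\[
\theta(V)=1,\qquad V(Y^A)=P^A,\qquad V(P^A)=F^A.
\]
From now on a prime denotes the Lie derivative along $V$. The space of orbits of $V$ is $M$, and
we identify forms on $M$ with their pull--backs to $\FF$. Consider the column of one--forms
\[
\eta=dY-P\theta .
\]
As $\theta'=V\lrcorner\, d\theta$ is a combination of $dX$ and $dY$, we have $\eta'\equiv dP$
modulo $dX,dY$. Therefore $\eta,\eta'$ form a basis of the annihilator of $V$, and
$\eta''=a\eta'+b\eta$ for some matrices $a,b$. Set
\[
\zeta=\eta'-\tfrac12a\eta,\qquad T=\tfrac12a'-\tfrac14a^2-b,
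\]
so that
\be\label{jacobi}
\eta'=\tfrac12a\eta+\zeta,\qquad \zeta'=\tfrac12a\zeta-T\eta.
\ee
If $\theta=dX$ then $a=F_P$, $b=F_Y$, and $T$ is (\ref{wil}). A coframe on $M$ will be written
as a pair of columns $(e_0,e_1)$, and we put $e(\la)=e_0+\la e_1$.

\begin{lemma}\label{lem_jacobi}
{\em (i)} Identify $M$ with a hypersurface transverse to $V$. Let $t$ be the time of the flow
from $M$, and let $e_0,e_1$ be the restrictions of $\eta,\zeta$ to $M$. Given a function $K$,
solve
\[
G'=\tfrac12aG,\qquad s''=-Ks,\qquad s_1''=-Ks_1
\]
with $G=\I$, $(s,s')=(1,0)$, $(s_1,s_1')=(0,1)$ at $t=0$, and put $\la=s_1/s$. Then
$s^2\la'=1$ and $\la=t+O(t^3)$. If $T=K\I$, then
\be\label{eta}
\eta=sG\,e(\la).
\ee
If $T=K\I$ holds only at $t=0$, then (\ref{eta}) holds up to $O(t^3)$.

{\em (ii)} Conversely, let (\ref{eta}) hold for some coframe on $M$, some invertible matrix $G$,
and functions $s,\la$ with $s^2\la'=\pm1$. Then
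\be\label{conv}
a=2G'G^{-1},\qquad T=-\frac{s''}{s}\,\I,\qquad \zeta=G\big(s'e(\la)+s\la'e_1\big).
\ee
\end{lemma}
\noindent{\bf Proof.}
If $G'=\frac12aG$ and $\xi=G^{-1}\eta$, then (\ref{jacobi}) gives
\be\label{xi}
\xi'=G^{-1}\zeta,\qquad \xi''=-G^{-1}TG\,\xi .
\ee
In (i), $s^2\la'$ is the Wronskian of $s$ and $s_1$, and $s=1+O(t^2)$. The difference
$\xi-se_0-s_1e_1$ vanishes with its first derivative at $t=0$. Its image under
$h\mapsto h''+Kh$ is $G^{-1}(K\I-T)\eta$, which is zero, respectively $O(t)$. This proves (i).

In (ii), both $s$ and $s\la$ solve $h''=(s''/s)h$, and so does $\xi=G^{-1}\eta=se_0+s\la e_1$.
Hence $\eta''\equiv 2G'G^{-1}\eta'$ modulo $\eta$. This gives $a$, and the rest follows from
(\ref{xi}).
\koniec
Thus $T$ is a multiple of $\I$ if and only if the components of $\eta$ have the same span as
those of some $e(\la)$ with $\la'\neq0$. This condition does not depend on $\theta$, so any
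$\theta$ may be used to test whether a system is torsion--free.

\section{Twistor correspondence}\label{sec_tw}
A {\em Segre structure} on $M$ is a coframe $(e_0,e_1)$, given up to the pointwise action of
$GL(m)\times GL(2)$. Its {\em $\alpha$--planes} are the kernels of $e(\la)$, $\la\in\RP^1$.
\begin{defi}
A Segre structure is ASD if there is an integrable distribution $\DD$ of rank $m$ on
$M\times\RP^1$ which projects at each point $(x,\la)$ onto $\ker e(\la)\subset T_xM$.
\end{defi}
It is enough to have $\DD$ near one point, as the formulae of section \ref{sec_general} then
extend it over the whole factor $\RP^1$. For $m=2$ the definition is equivalent to the
anti--self--duality of the metric $\varepsilon_{AB}e_0^A\odot e_1^B$ \cite{Pe76}.

The {\em twistor distribution} $\DD$ is unique. Indeed, let $E_A(\la)$ span the $\alpha$--plane,
and let $L_A$ be their lifts. Adding $u_A\p_\la$ to $L_A$ changes the projection of $[L_A,L_B]$ by
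$u_A\p_\la E_B-u_B\p_\la E_A$. As $m\geq2$, these vectors lie in the $\alpha$--plane only if $u=0$.

The local leaf space of $\DD$ is the twistor space $\TT$. We refer to $m+1$ independent first
integrals $(X,Y^A)$ of $\DD$ as {\em twistor coordinates}. The {\em twistor lines} are the curves
$\la\mapsto(X,Y)(x,\la)$, where $x\in M$. The next lemma is Grossman's correspondence \cite{Gro}.

\begin{lemma}\label{lem_corr}
{\em (i)} If $T=K\I$, then the coframe of Lemma \ref{lem_jacobi}(i) is ASD. When $\FF$ is
identified with an open set in $M\times\R$ by means of $\la$, the functions $(X,Y)$ are twistor
coordinates, and the integral curves of the system are the twistor lines.

{\em (ii)} Let $(X,Y)$ be twistor coordinates of an ASD structure, with $\theta(\p_\la)\neq0$.
Put $V=\p_\la/\theta(\p_\la)$ and $P=V(Y)$. Then $(X,Y,P)$ are coordinates, and (\ref{eta})
holds with $s^2=|\theta(\p_\la)|$ and some $G$. The resulting system is torsion--free, and it
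induces the given ASD structure.
\end{lemma}
\noindent{\bf Proof.}
(i) The level sets of $(X,Y)$ have dimension $m$, are nowhere tangent to $V$, and are annihilated
by $\eta$. By (\ref{eta}) their tangent spaces project onto $\ker e(\la)$.

(ii) The $m$ independent forms $\eta^A$ annihilate $\DD$ and $\p_\la$, which gives (\ref{eta}).
Hence $\theta,\eta,\eta'$ are independent, and so are $dX,dY,dP$. By (\ref{conv}), $T$ is a
multiple of $\I$, and $(\eta,\zeta)$ differs from $(e_0,e_1)$ by an element of
$GL(m)\times GL(2)$.
\koniec
We shall construct twistor coordinates by prescribing them on a {\em transversal} $N$, that is, a
submanifold whose tangent spaces are complementary to $\DD$. They will be compared with
approximate first integrals by means of the following observation.
\begin{lemma}\label{lem_prop}
Suppose that the hypersurface $\la=0$ is a union of leaves of $\DD$, and let $N$ be a transversal
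through one of its points. If $h|_N=O(\la^r)$, and $L(h)=O(\la^r)$ for all sections $L$ of $\DD$,
then $h=O(\la^r)$.
\end{lemma}
\noindent{\bf Proof.}
Let $X$ be a first integral which is a defining function of the hypersurface. Assume that
$h=X^jh_j$ with $j<r$. On $X=0$ the function $h_j$ is constant along the leaves and vanishes on
$N$, so it vanishes. Thus $h=O(X^{j+1})$, and we conclude by induction.
\koniec

\section{From ASD structures to systems of ODEs}\label{sec_general}
In this section $\theta=dX$. Let $(y,p)$ be the values of $(Y,P)$ at $X=0$, and write
$\p_A=\p/\p p^A$. Any $m$ functions $f^A(y,p)$ define a coframe
\be\label{cof}
e_0^A=dy^A,\qquad e_1^A=dp^A-\tfrac12(\p_Bf^A)\,dy^B .
\ee
The dual frame is $(H_A,\p_A)$, where $H_A=\p/\p y^A+\frac12(\p_Af^B)\p_B$. Consider the
condition that
\be\label{con1}
[H_A,H_B]=c_B\p_A-c_A\p_B
\ee
for some functions $c_A$, which are then determined by $f$, and the conditions
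\be\label{con2}
\p_Ac_B=\p_Bc_A,\qquad H_Ac_B=H_Bc_A .
\ee
For $m=2$ equation (\ref{con1}) merely defines $c_A$, and (\ref{con2}) is the system of
\cite{DFK}. For $m\geq3$ we shall see that (\ref{con1}) implies (\ref{con2}).

\begin{theo}\label{thm_general}
Let $m\geq2$, and let $f^A(y,p)$ be functions defined near $(y_0,p_0)$.
\begin{enumerate}
\item[(i)] There is a torsion--free system (\ref{system}) with $F|_{X=0}=f$ if and only if
(\ref{con1}) and (\ref{con2}) hold. Its ASD structure is (\ref{cof}), and every ASD structure
arises in this way.
\item[(ii)] The torsion--free systems with a given $f$ form one orbit of the point
transformations $(X,Y)\mapsto(X,Y)+O(X^3)$.
\item[(iii)] If $p_0=0$ and $f(y,0)=0$, then exactly one of these systems has $F=0$ and $T=0$
on $P=0$.
\end{enumerate}
\end{theo}
\noindent{\bf Proof.}
Put $\mu=-1/\la$. A lift of the $\alpha$--planes of (\ref{cof}) is spanned by
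$\hat L_A=H_A+\mu\p_A+c_A\p_\mu$, where for the moment $c_A$ are arbitrary functions of
$(y,p,\mu)$. Since $[H_A,\p_B]$ is symmetric in $A$ and $B$,
\[
[\hat L_A,\hat L_B]=[H_A,H_B]+c_A\p_B-c_B\p_A+r_{AB}\p_\mu,\qquad
r_{AB}=\hat L_Ac_B-\hat L_Bc_A .
\]
This has no component along $\p/\p y$, so the lift is integrable if and only if the bracket
vanishes. The $\p_A$ components give (\ref{con1}), and show that $c_A$ does not depend on $\mu$.
Then $r_{AB}=0$ is (\ref{con2}). If only (\ref{con1}) is assumed, the Jacobi identity gives
$r_{AB}\p_C+r_{BC}\p_A+r_{CA}\p_B=0$, which forces $r_{AB}=0$ when $m\geq3$. So the constraints say
that (\ref{cof}) is ASD, and they are necessary by Lemma \ref{lem_corr}(i).

Assume that they hold. In terms of $\la$ the twistor distribution is spanned by
\be\label{lax}
L_A=\p_A-\la H_A-\la^3c_A\p_\la ,
\ee
and $N=\{p=p_0\}$ is a transversal near $\la=0$. The functions $\la$ and
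$y+\la p+\frac12\la^2f$ are annihilated by $L_A$ up to $O(\la^3)$. Let $X$ and $Y$ be the first
integrals which agree with them on $N$. By Lemma \ref{lem_prop}
\be\label{expan}
X=\la+O(\la^3),\qquad Y=y+\la p+\tfrac12\la^2f(y,p)+O(\la^3).
\ee
Lemma \ref{lem_corr}(ii) provides a torsion--free system, and (\ref{expan}) shows that
$F|_{X=0}=f$. The same lemma shows that every ASD structure comes from a torsion--free system,
and so from some $f$. This proves (i).

By Lemma \ref{lem_corr}(i), every torsion--free system with initial value $f$ is given by twistor
coordinates for (\ref{lax}). They satisfy (\ref{expan}), because $t=X$ and $\la=t+O(t^3)$. Two such
coordinate systems on $\TT$ differ by $O(X^3)$. Conversely, a transformation
$\mathrm{id}+O(X^3)$ preserves the two--jets of curves at $X=0$. This proves (ii).

In (iii) the coordinates constructed above are $(X,Y)=(\la,y)$ on $p=0$. The corresponding twistor
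lines are $Y=\mathrm{const}$, and $s=1$ along them, so $F=0$ and $T=0$ on $P=0$. Conversely, these
two conditions imply that $Y=y$ and $\la=X$ along the solutions with $p=0$, and this determines
the twistor coordinates.
\koniec
To compute the system in (iii) one follows a leaf of (\ref{lax}) over the segment $rp$,
$0\leq r\leq1$. This means solving the ODEs
\[
\frac{dy}{dr}=-\la v,\qquad \frac{d\la}{dr}=-\la^3c_A(y,rp)\,v^A,\qquad
v=\big(\I-\tfrac12\la f_p(y,rp)\big)^{-1}p
\]
from $r=1$ to $r=0$. The final value of $(\la,y)$ is $(X,Y)$, and (\ref{system}) follows by
differentiation and elimination.

\section{Einstein metrics and the potential}\label{sec_einstein}
Let $m=2n$, let $k$ be a constant, and let $\omega_{AB}$ be a constant symplectic matrix. We put
$v_A=\omega_{BA}v^B$ and $v^A=\omega^{AB}v_B$, so that $v_Aw^A=-w_Av^A$. For two columns of
one--forms we write $\langle\alpha,\beta\rangle=\omega_{AB}\alpha^A\wedge\beta^B$.
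\begin{defi}
A metric $g$ in dimension $4n$ is ASD Einstein with constant $k$ if locally
$g=\omega_{AB}e_0^A\odot e_1^B$, and there is a one--form
$\Gamma=\Gamma_0+\la\Gamma_1+\la^2\Gamma_2$ on $M$ such that $\Gamma$ and
$\Sigma=\langle e(\la),e(\la)\rangle$ satisfy, for each constant $\la$,
\be\label{struct}
d\Gamma-\Gamma\wedge\p_\la\Gamma=k\Sigma,\qquad
d\Sigma=\Gamma\wedge\p_\la\Sigma-\p_\la\Gamma\wedge\Sigma .
\ee
\end{defi}
These are the standard structure equations, in which $\Gamma$ is the $\mathfrak{sl}(2,\R)$ part of
the Levi--Civita connection. They are covariant under the pointwise action of $SL(2,\R)$ on
$(e_0,e_1)$ and $\la$. For $n=1$ they characterise the ASD Einstein metrics of signature $(2,2)$.
For $n>1$ they characterise the para--quaternionic K\"ahler metrics, which are those with local
holonomy in $Sp(2n,\R)\cdot SL(2,\R)$; see \cite{Ward,Sal,Sw,DJS}. The scalar curvature is a
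multiple of $k$ by a non--zero number which depends only on $n$. If $k=0$ the connection $\Gamma$
is flat, and we shall always take $\Gamma=0$.

From now on $\p_A$, and subscripts on $\Lambda$, $\Th$ and $U$, stand for derivatives with
respect to $P^A$ or $p^A$. We take
\[
\theta=dX+kY_AdY^A,\qquad D_A=\frac{\p}{\p Y^A}-kY_A\p_X,\qquad
V=\p_X+P^AD_A+F^A\p_A .
\]
The system (\ref{potsys}) is the case $F_A=2\Lambda_A$. For such a system set
\[
U=3\Lambda-P^A\Lambda_A,\qquad K=2kU,\qquad \EE_A=V(\Lambda_A)-3D_A\Lambda+4kUP_A,
\]
so that the evolution equation (\ref{evol}) reads $\EE_A=0$.

Let $\Th(y,p)$ and $u(y,p)$ be the values of $\Lambda$ and $\p_X\Lambda$ at $X=0$. Put
$f_A=2\Th_A$ and $\phi=1-ky_Ap^A$. The hypersurface $X=0$ is transverse to $V$ where $\phi\neq0$.
On it $U=3\Th-p^A\Th_A$, and
\be\label{atzero}
\EE_A=\phi^4\p_A(\phi^{-3}u)+R_A,\qquad
R_A=p^B\frac{\p\Th_A}{\p y^B}+f^B\Th_{AB}-3\frac{\p\Th}{\p y^A}+4kUp_A .
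\ee
Therefore $u$ can be chosen to make $\EE_A$ vanish at $X=0$ if and only if
$\p_A(\phi^{-4}R_B)=\p_B(\phi^{-4}R_A)$. The third derivatives of $\Th$ cancel, and we are left
with the {\em heavenly system}
\be\label{heav}
\frac{\p\Th_B}{\p y^A}-\frac{\p\Th_A}{\p y^B}-\omega^{CD}\Th_{AC}\Th_{BD}
+k\Big(U_Ap_B-U_Bp_A+2U\omega_{AB}+\frac{y_AR_B-y_BR_A}{\phi}\Big)=0 .
\ee
To the function $\Th$ we attach the metric $g_\Th=\omega_{AB}e_0^A\odot e_1^B$, where
\be\label{metric}
\begin{aligned}
e_0^A&=dy^A-kp^Ay_Bdy^B,\\
e_1^A&=dp^A-\tfrac12(\p_Bf^A)\,e_0^B-k(f^Ay_B+p^Ap_B)\,dy^B .
\end{aligned}
\ee
For $n=1$ the system (\ref{heav}) is a single equation. If also $k=0$, $\omega_{01}=1$,
$y^A=(w,z)$ and $p^A=(-y,x)$, then it is Pleba\'nski's second equation for $-\Th$, the metric is
the heavenly metric used in \cite{CDT}, and (\ref{potsys}) is (\ref{cdt}).

\begin{theo}\label{thm_einstein}
Let $n\geq1$ and $k\in\R$. Let $\Th$ be a function defined near a point $(y_0,p_0)$ at which
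$\phi\neq0$.
\begin{enumerate}
\item[(i)] Equation (\ref{evol}) has a solution with $\Lambda|_{X=0}=\Th$ if and only if $\Th$
satisfies (\ref{heav}).
\item[(ii)] In that case $g_\Th$ is ASD Einstein with constant $k$. For any such $\Lambda$ the
system (\ref{potsys}) is torsion--free, with $T=2kU\I$, and its solutions are the twistor
lines of $g_\Th$.
\item[(iii)] Two solutions with the same $\Th$ give systems related by a point transformation
$\mathrm{id}+O(X^3)$. If $p_0=0$ and $\Th=O(|p|^2)$ satisfies (\ref{heav}), then exactly one
solution vanishes on $P=0$.
\item[(iv)] Every ASD Einstein metric with constant $k$ is locally isometric to $g_\Th$ for
some solution $\Th=O(|p|^2)$ of (\ref{heav}).
\end{enumerate}
\end{theo}
The proof is given in section \ref{sec_ivp}, after four lemmas.

\subsection{Wilczynski invariants}
Put $\psi=P_AdY^A=P_A\eta^A$, so that $\theta'=2k\psi$, and let $\EE$ be the one--form
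$\EE_A\eta^A$. For a matrix $T^A_B$ we write $T_{AB}=\omega_{CA}T^C_B$. A matrix belongs to
$\mathfrak{sp}(2n,\R)$ when its lowered form is symmetric. Identity (\ref{id2}) below extends to
$k\neq0$, and integrates once, the computation of the third derivative of the twistor two--form in
\cite{CDT}.
\begin{lemma}\label{lem_id}
The matrix $a$ takes values in $\mathfrak{sp}(2n,\R)$ if and only if $F_A=2\Lambda_A$ for some
function $\Lambda$. In that case $\eta,\zeta$ restrict to (\ref{metric}) on $X=0$, and
\begin{gather}
(T-K\I)_{AB}=\tfrac14(\p_B\EE_A+3\p_A\EE_B),\label{id1}\\
\psi''+4K\psi+2U'\theta-2dU=2\EE .\label{id2}
\end{gather}
\end{lemma}
\noindent{\bf Proof.}
Let $\rho=dP-F\theta$ and $\Pi^A_B=kP^AP_B$, and note that $\Pi^2=0$. For any function $h$ we have
$dh=h'\theta+(D_Ah)\eta^A+(\p_Ah)\rho^A$. Hence
\[
\eta'=\rho-2\Pi\eta,\qquad \rho'=(DF)\eta+F_P\rho-2kF\psi ,
\]
and therefore
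\[
a=F_P-2\Pi,\qquad b^A_B=D_BF^A+2(F_P\Pi)^A_B-4kF^AP_B-2kP^AF_B .
\]
As $\Pi_{AB}$ is symmetric, $a_{AB}$ is symmetric if and only if $\p_BF_A$ is. This proves the first
claim. We also find $\zeta=\rho-\frac12F_P\eta-kP\psi$, which gives (\ref{metric}), and
\[
T^A_B=\big(\tfrac12F_P'-DF-\tfrac14F_P^2-\tfrac32F_P\Pi+\tfrac12\Pi F_P\big)^A_B
+3kF^AP_B+kP^AF_B .
\]
Now let $F_A=2\Lambda_A$. The matrix
$J_{AB}=\Lambda_{AC}\p_BF^C=2\omega^{CD}\Lambda_{AC}\Lambda_{BD}$ is skew, and
$U_A=2\Lambda_A-P^C\Lambda_{AC}$. Lowering the index on $T$, and using
$[\p_B,V]=D_B+(\p_BF^C)\p_C$ to differentiate $\EE_A$, we obtain
\begin{align*}
T_{AB}&=\Lambda_{AB}'-2D_B\Lambda_A-\tfrac12J_{AB}+3kU_AP_B+kP_AU_B,\\
\p_B\EE_A&=\Lambda_{AB}'+D_B\Lambda_A-3D_A\Lambda_B+J_{AB}+4kP_AU_B+4kU\omega_{BA}.
\end{align*}
Since $\I_{AB}=\omega_{BA}$, these two formulae give (\ref{id1}).

Next, $\psi'=F_AdY^A+P_AdP^A$ and $P_AF^A=-2P^A\Lambda_A$, so
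\[
\psi''=F_A'dY^A+2F_AdP^A+P_AdF^A=F_A'dY^A+3F_AdP^A-2d(P^A\Lambda_A).
\]
Modulo $\theta$ we have $F_AdP^A\equiv2d\Lambda-2(D_A\Lambda)dY^A$. Thus (\ref{id2}) holds modulo
$\theta$. Both of its sides annihilate $V$, so it holds exactly.
\koniec
We record some further formulae, valid for any $\Lambda$. Put
\[
\Omega=\langle dY,dY\rangle,\quad \sigma_0=\langle\eta,\eta\rangle,\quad
\sigma_1=2\langle\eta,\zeta\rangle,\quad \sigma_2=\langle\zeta,\zeta\rangle .
\]
The terms with $a$ in (\ref{jacobi}) do not contribute to the derivatives of these forms, so
\be\label{sigma}
\sigma_0'=\sigma_1,\qquad \sigma_1'=2\sigma_2-2\langle\eta,T\eta\rangle,\qquad
\sigma_2'=-2\langle\zeta,T\eta\rangle .
\ee
We have $d\theta=k\Omega$ and $\Omega'=2d\psi$. Substituting $dY=\eta+P\theta$ in $\Omega$ and
differentiating three times gives
\be\label{chain}
\begin{aligned}
\Omega&=\sigma_0+2\theta\wedge\psi, &\qquad
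2d\psi'&=\sigma_1'+4k\psi\wedge\psi'+2\theta\wedge\psi'',\\
2d\psi&=\sigma_1+2\theta\wedge\psi', &
2d\psi''&=\sigma_1''+8k\psi\wedge\psi''+2\theta\wedge\psi'''.
\end{aligned}
\ee
By (\ref{id1}) the second order equation $\EE=0$ implies the Wilczynski conditions, which are of
third order in $\Lambda$. The next lemma shows that little is lost in this reduction of order.
\begin{lemma}\label{lem_integrate}
Suppose that the system (\ref{potsys}) is torsion--free, with $T=\hat K\I$. If $k=0$ then $\hat K$
depends only on $X$. If $k\neq0$, or if $k=0$ and $\hat K=0$, then one can achieve $\EE=0$ by
adding a function of $(X,Y)$ to $\Lambda$.
\end{lemma}
\noindent{\bf Proof.}
Let $\delta=\hat K-K$. The symmetric part of (\ref{id1}) is $\p_A\EE_B+\p_B\EE_A=0$, so $\EE_A$ is
affine in $P$. The skew part then shows that
\[
\EE_A=\epsilon_A-2\delta P_A,
\]
where $\epsilon_A$ and $\delta$ depend only on $(X,Y)$. By (\ref{sigma}),
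$\sigma_1''=-4\hat K\sigma_1-2\hat K'\sigma_0$. Insert this, and the value of $\psi''$ from
(\ref{id2}), in the last equation of (\ref{chain}). Modulo $\theta$ we have $\sigma_0\equiv\Omega$
and $\sigma_1\equiv2d\psi$. The terms $\psi\wedge dK$ cancel, and the result is
\[
d\EE-4k\psi\wedge\EE+\delta\sigma_1+\tfrac12\delta'\Omega\equiv0 \pmod\theta .
\]
Put $\epsilon=\epsilon_AdY^A$, $\nu_A=\frac12D_A\delta-k\epsilon_A$ and $\nu=\nu_AdY^A$. As
$\EE=\epsilon-(\epsilon_AP^A)\theta-2\delta\psi$, the congruence becomes
\be\label{split}
\big(d\epsilon+\tfrac12(\p_X\delta)\Omega\big)+\big((\nu_AP^A)\,\Omega+4\psi\wedge\nu\big)
\equiv0\pmod\theta .
\ee
The first bracket does not depend on $P$ and the second is linear in $P$, so they vanish
separately. Contracting the second with $P^A\p/\p Y^A$ gives $-2(\nu_AP^A)\psi=0$. Hence $\nu=0$.

Adding $\chi(X,Y)$ to $\Lambda$ does not change the system, and adds $-3D_A\chi+12k\chi P_A$ to
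$\EE_A$. If $k\neq0$ then $\epsilon_A=D_A\delta/(2k)$, and we take $\chi=\delta/(6k)$. If $k=0$
then $\nu=0$ says that $\delta=\hat K$ depends only on $X$. If moreover $\hat K=0$, then
$d\epsilon\equiv0$ modulo $dX$ by (\ref{split}), and we solve $3\,\p\chi/\p Y^A=\epsilon_A$.
\koniec

\subsection{From the potential to the metric}
\begin{lemma}\label{lem_metric}
If $\EE_A=0$ on the hypersurface $M=\{X=0\}$, then $g_\Th$ is ASD Einstein with constant $k$. Its
connection forms are the restrictions to $M$ of
\be\label{gammas}
\Gamma_0=\theta,\qquad \Gamma_1=2k\psi=\theta',\qquad \Gamma_2=k\psi'+K\theta
=\tfrac12\theta''+K\theta .
\ee
\end{lemma}
\noindent{\bf Proof.}
The derivatives in (\ref{id1}) are tangent to $M$, so $T=K\I$ at the points of $M$. At these points
$\sigma_1'=2\sigma_2-2K\sigma_0$ by (\ref{sigma}), and
$k\theta\wedge\psi''=\theta\wedge(dK-4kK\psi)$ by (\ref{id2}). The formulae for $\Omega$, $d\psi$
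and $d\psi'$ in (\ref{chain}) now give
\[
d\Gamma_0=k\sigma_0+\Gamma_0\wedge\Gamma_1,\qquad
d\Gamma_1=k\sigma_1+2\Gamma_0\wedge\Gamma_2,\qquad
d\Gamma_2=k\sigma_2+\Gamma_1\wedge\Gamma_2 .
\]
The restriction of $\sigma_0+\la\sigma_1+\la^2\sigma_2$ to $M$ is $\Sigma$, so this is the first
equation in (\ref{struct}). If $k\neq0$, the second one is its exterior derivative. If $k=0$, then
$\Gamma$ restricts to zero, and $\Sigma$ is the restriction of the closed form
$\Omega+2\la\,d\psi+\la^2d\psi'$.
\koniec

\subsection{From the metric to the potential}
Let $g$ be ASD Einstein, and put $\tau=d\la+\Gamma$. On $M\times\R$ the equations (\ref{struct}) read
\[
d\tau=\tau\wedge\p_\la\Gamma+k\Sigma,\qquad
d\Sigma=\tau\wedge\p_\la\Sigma-\p_\la\Gamma\wedge\Sigma .
\]
If a vector field $L$ is annihilated by $\tau$ and $e(\la)$, then
\[
\mathcal L_L\tau=-(\p_\la\Gamma)(L)\,\tau,\qquad
\mathcal L_L\Sigma\equiv-(\p_\la\Gamma)(L)\,\Sigma\pmod\tau .
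\]
So the flow of $L$ multiplies $\tau$ and $\Sigma|_{\ker\tau}$ by a common positive factor. In
particular it preserves the kernel $\{\tau=e(\la)=0\}$ of $\Sigma|_{\ker\tau}$. This kernel is
therefore integrable, and is the twistor distribution $\DD$. For $k\neq0$ the form $\tau$ defines
the twistor contact structure of Ward \cite{Ward} and Salamon \cite{Sal}.

Call twistor coordinates $(X,Y)$ {\em adapted} if, for some function $s>0$,
\be\label{adapted}
\theta=s^2\tau,\qquad \Omega\equiv s^2\Sigma\pmod\tau ,
\ee
and if in addition $X=\la$ when $k=0$. For $k\neq0$ the second condition in (\ref{adapted}) follows
from the first. By the previous paragraph it is enough to check (\ref{adapted}) for the
restrictions of these forms to a transversal.
\begin{lemma}\label{lem_adapted}
In adapted coordinates the twistor lines are the solutions of (\ref{potsys}) for some $\Lambda$
satisfying (\ref{evol}), and $2kU=-s''/s$. If the curves $Y=\mathrm{const}$ are twistor lines, and
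$s=1$ along them, then $\Lambda$ can be taken to be $O(|P|^2)$.
\end{lemma}
\noindent{\bf Proof.}
Lemma \ref{lem_corr}(ii) gives $\eta=sGe(\la)$. The forms $\langle\eta,\eta\rangle$ and
$s^2\Sigma$ agree modulo $\theta$ and annihilate $V$, so they are equal. Hence $G$ is symplectic.
By (\ref{conv}), $a\in\mathfrak{sp}(2n,\R)$ and $T=-(s''/s)\I$, where $s=1$ if $k=0$. Lemmas
\ref{lem_id} and \ref{lem_integrate} give a potential with $\EE=0$, and (\ref{id1}) gives
$2kU=-s''/s$.

Under the additional assumption, $\Lambda_A=0$ and $2kU=6k\Lambda=0$ on $P=0$. This settles the
case $k\neq0$. If $k=0$, then $\EE=0$ shows that $\Lambda|_{P=0}$ depends only on $X$, and we
subtract it from $\Lambda$.
\koniec

\subsection{The initial value problem}\label{sec_ivp}
The idea is to solve (\ref{evol}) at $X=0$ only, which already produces the metric, and then to
correct $(X,Y)$ to adapted twistor coordinates. The correction must be of high enough order to
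leave $\Th$ unchanged.

\medskip
\noindent{\bf Proof of Theorem \ref{thm_einstein}.}
The necessity of (\ref{heav}) follows from (\ref{atzero}). Part (ii) follows from (\ref{id1}) and
Lemmas \ref{lem_corr}(i) and \ref{lem_metric}. Steps 1--3 below prove the sufficiency of
(\ref{heav}).

\smallskip
{\em Step 1: an approximate solution.}
Let $\Th$ satisfy (\ref{heav}). Choose $u$ with $u(y,p_0)=0$ so that (\ref{atzero}) vanishes, and
consider the system with the potential $\Lambda=\Th(Y,P)+Xu(Y,P)$. Until the end of Step 3, symbols
without a tilde refer to this system. We have $\EE=O(t)$ and $T-K\I=O(t)$, and $g_\Th$ is ASD
Einstein by Lemma \ref{lem_metric}. Use Lemma \ref{lem_jacobi}(i), with $K=2kU$, to define
$s,s_1,\la$ and to identify $\FF$ with an open set in $M\times\R$. Each of $t,\la,X$ is a defining
function of $M$. We claim that
\be\label{approx}
\eta=sGe(\la)+O(t^3),\qquad \theta=s^2\tau+O(t^4),
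\ee
and that for $k=0$, when $X=t=\la$,
\be\label{approx0}
\Omega\equiv\Sigma+O(t^4)\pmod{dX}.
\ee
The first formula is part of Lemma \ref{lem_jacobi}. To prove the second, let
$\mathcal Sh=h'''+4Kh'+2K'h$. Multiplying (\ref{id2}) by $2k$ gives $\mathcal S\theta=2dK+4k\EE$.
On the other hand
\[
s^2\tau=w_0+s^2\Gamma_0+ss_1\Gamma_1+s_1^2\Gamma_2,\qquad w_0=s\,ds_1-s_1ds,
\]
where the $\Gamma_i$ are pulled back from $M$, and $\mathcal S$ annihilates $s^2$, $ss_1$ and
$s_1^2$. Put
\[
w_1=s'ds_1-s_1'ds=s\,ds_1'-s_1ds',\qquad w_2=s'ds_1'-s_1'ds' .
\]
The two expressions for $w_1$ agree because the Wronskian is $1$. We find $w_0'=2w_1$,
$w_1'=w_2-Kw_0$ and $w_2'=dK-2Kw_1$, so that $\mathcal Sw_0=2dK$. Thus $\Delta=s^2\tau-\theta$
satisfies
\be\label{Delta}
\mathcal S\Delta=-4k\EE .
\ee
The forms $w_i$ restrict to zero on $M$. Hence $s^2\tau$ and its first two derivatives restrict to
$\Gamma_0$, $\Gamma_1$ and $2\Gamma_2-2K\Gamma_0$, and by (\ref{gammas}) so do
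$\theta,\theta',\theta''$. Also $\Delta(V)=0$ everywhere. Therefore $\Delta,\Delta',\Delta''$
vanish at $t=0$, and (\ref{Delta}) gives $\Delta=O(t^4)$.

If $k=0$, then the end of the proof of Lemma \ref{lem_metric} shows that $\Sigma$ is the quadratic
Taylor polynomial in $t$ of $\Omega$ modulo $dX$. By (\ref{id2})
\be\label{third}
\Omega'''=2d\psi''\equiv4d\EE\pmod{dX},
\ee
and this is $O(t)$ modulo $dX$. So (\ref{approx0}) holds.

\smallskip
{\em Step 2: correction of the coordinates.}
At $\la=0$ the distribution $\DD$ is spanned by the $\p/\p p^A$. So $\la=0$ is a union of leaves,
and $N=\{p=p_0\}\subset M\times\R$ is a transversal, on which $(X,Y)$ are coordinates. We apply the
deformation argument of Gray and Moser (see \cite{Gei}) on $N$, with a parameter $r\in[0,1]$.

If $k\neq0$, the forms $\theta_r=\theta+r\Delta$ are contact near $X=0$. Let $\xi_r\in\ker\theta_r$
be defined by $\xi_r\lrcorner\,d\theta_r=-\Delta$ on $\ker\theta_r$. Its flow pulls $\theta_r$ back
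to a positive multiple of $\theta$.

If $k=0$, we work on each slice $X=\mathrm{const}$ of $N$. By (\ref{approx0}) and the homotopy
formula, $\Sigma-\Omega=d\gamma$ there, with $\gamma=O(X^4)$. Define $\xi_r$, tangent to the slices,
by $\xi_r\lrcorner\,(\Omega+r\,d\gamma)=-\gamma$. Its flow pulls $\Omega+r\,d\gamma$ back to
$\Omega$.

In both cases $\xi_r=O(X^4)$. Composing $(X,Y)$ with the inverse of the time one map gives
coordinates $(\wt X,\wt Y)$ on $N$ which satisfy (\ref{adapted}). Extend them to first integrals of
$\DD$. They are adapted twistor coordinates for $g_\Th$. By (\ref{approx}), $L(X)$ and $L(Y)$ are
$O(t^3)$ for every section $L$ of $\DD$. Lemma \ref{lem_prop} therefore yields
\be\label{close}
(\wt X,\wt Y)-(X,Y)=O(\la^3)\ \mbox{ on } M\times\R,\qquad
(\wt X,\wt Y)-(X,Y)=O(\la^4)\ \mbox{ on } N .
\ee

\smallskip
{\em Step 3: the initial value.}
Lemma \ref{lem_adapted} gives a solution $\wt\Lambda$ of (\ref{evol}) which describes the twistor
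lines in the coordinates $(\wt X,\wt Y)$. By (\ref{close}), the integral curves for $\wt\Lambda$ and
for $\Lambda$ have the same two--jets at $X=0$, and the same three--jets if $p=p_0$. This remains
true when both are parametrised by the integral of $dX+kY_AdY^A$. The two--jets give
$\wt\Lambda_A=\Th_A$ at $X=0$, so
\[
\wt\Lambda|_{X=0}=\Th+\chi(y).
\]
Let $k=0$. Both potentials satisfy $Y_A'''=6\,\p\Lambda/\p Y^A$ at $X=0$. The three--jets show that
$\chi$ is a constant, which we subtract from $\wt\Lambda$.

Let $k\neq0$. We have $\wt s^{\,2}=\wt\theta(\p_\la)$ and $s^2=\theta(\p_\la)$, so
$\wt s=s+O(\la^3)$ on $N$. Now $2kU=-s^{-1}(s^{-2}\p_\la)^2s$ by the definition of $s$, and the
same relation holds with tildes by Lemma \ref{lem_adapted}. Hence $3\chi=\wt U-U=0$ at $X=0$,
$p=p_0$. This proves (i).

\smallskip
{\em Step 4: uniqueness.}
By Lemma \ref{lem_corr}(i), each solution with initial value $\Th$ gives twistor coordinates
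$(X,Y)$ for the coframe (\ref{metric}). Their two--jets in $t$ at $t=0$ are determined by $\Th$,
and $\la=t+O(t^3)$. So two such coordinate systems differ by $O(X^3)$.

Now let $p_0=0$ and $\Th=O(|p|^2)$. Then $R_A=O(|p|)$ and $u=O(|p|^2)$. For the approximate
solution of Step 1 the quantities $F$, $K$ and $\EE$ vanish on $P=0$. Thus $N=\{P=0\}$, and on it
$(X,Y)=(\la,y)$ and $s=1$. By (\ref{Delta}) and (\ref{third}) these coordinates already satisfy
(\ref{adapted}) on $N$, so no deformation is needed in Step 2. The last part of Lemma
\ref{lem_adapted} gives $\wt\Lambda=O(|P|^2)$, and then $\chi=0$ in Step 3.

Conversely, let a solution $\Lambda$ vanish on $P=0$. There (\ref{evol}) reduces to
\[
\p_X\Lambda_A+2\omega^{BC}\Lambda_{AB}\Lambda_C=0 .
\]
This is a linear homogeneous ODE for $\Lambda_A|_{P=0}$ with zero initial value. Hence $F=0$ and
$K=0$ on $P=0$, and $(X,Y)=(\la,y)$ on $p=0$. This determines the twistor coordinates, therefore
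$F$, and therefore $\Lambda$. This proves (iii).

\smallskip
{\em Step 5: all metrics arise.}
Let $g$ be ASD Einstein and $x_0\in M$. Let $S\subset M$ be the projection of the leaf of $\DD$
through $(x_0,\infty)$. If $k=0$ then $\Gamma=0$, this leaf is $S\times\{\infty\}$, and
$e_1|_S=0$. If $k\neq0$, use the $SL(2,\R)$ freedom to make the leaf equal to $S\times\{\infty\}$.
Then $e_1|_S=0$ and $\Gamma_2|_S=0$, and (\ref{struct}) shows that $\Gamma_1|_S$ is closed. A
diagonal element of $SL(2,\R)$ adds an arbitrary exact form to $\Gamma_1$, so we may assume that
$\Gamma_1|_S=0$.

In both cases $\Sigma|_S=\langle e_0,e_0\rangle|_S$ is symplectic, and $d\Gamma_0=k\Sigma$ on $S$.
Choose Darboux coordinates $Y^A$ on $S$, centred at $x_0$, so that $\Sigma|_S=\Omega$. Then
$\Gamma_0|_S=kY_AdY^A+dh$ with $h(x_0)=0$. On the transversal $S\times\R$ the functions $X=\la+h$
and $Y^A$ satisfy (\ref{adapted}) with $s=1$. They extend to adapted coordinates, in which the
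twistor lines of the points of $S$ are $Y=\mathrm{const}$. Lemma \ref{lem_adapted} gives a
solution $\Lambda=O(|P|^2)$ of (\ref{evol}), and its initial value $\Th$ satisfies (\ref{heav}).
Finally $G$ is symplectic and $s^2\la'=1$, so (\ref{eta}) and (\ref{conv}) give
\[
\omega_{AB}\,\eta^A\odot\zeta^B=\omega_{AB}\,e_0^A\odot e_1^B=g .
\]
The restriction of the left hand side to $X=0$ is $g_\Th$. This proves (iv).
\koniec

In view of Theorem \ref{thm_general} one might hope to reach further ASD structures by keeping
(\ref{potsys}) and giving up (\ref{evol}). This is not possible.
\begin{theo}\label{thm_sharp}
An ASD structure in dimension $4n$ is induced by a torsion--free system of the form (\ref{potsys}),
with an otherwise arbitrary function $\Lambda$, if and only if it is the Segre structure of an ASD
Einstein metric with constant $k$. In particular, a torsion--free pair of ODEs is point equivalent
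to one of the form (\ref{cdt}) if and only if its conformal class contains a Ricci--flat metric.
\end{theo}
\noindent{\bf Proof.}
One direction is Theorem \ref{thm_einstein}; by the $SL(2,\R)$ freedom any point of a twistor line
can be taken as $\la=0$ in Step 5. For the other, note that the maps
$(X,Y)\mapsto(X-kv_AY^A+\mathrm{const},\,Y+v)$, with $v$ constant, preserve $\theta$ and the form of
(\ref{potsys}). So we can assume that $X=0$, $Y=0$ at the base point. If $k\neq0$, apply Lemmas
\ref{lem_integrate} and \ref{lem_metric}.

If $k=0$, then $T=\hat K(X)\I$ by Lemma \ref{lem_integrate}. In (\ref{eta}) the functions $s$ and
$\la$ then depend only on $X$, and $G$ is symplectic. After the point transformation
$(X,Y)\mapsto(\la,Y/s)$ we have $\eta=Ge(\la)$. By (\ref{conv}) and Lemma \ref{lem_id} the new
system has a potential and $T=0$, so Lemmas \ref{lem_integrate} and \ref{lem_metric} apply to it.
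\koniec

\section{Examples}\label{sec_ex}
\subsection{Ricci--flat case}
Let $n=1$, $k=0$, $\omega_{01}=1$ and $Y^A=(Y,Z)$. Equation (\ref{evol}) says that along the
solutions of (\ref{cdt})
\be\label{evol0}
Y'''=6\frac{\p\Lambda}{\p Z},\qquad Z'''=-6\frac{\p\Lambda}{\p Y}.
\ee
At $X=0$ this corresponds to the cubic term in the expansion of twistor lines found by Dunajski
and Mason \cite{DM00}.

\medskip
\noindent{\bf Example 1.}
The potentials $\Lambda=0$ and $\Lambda=\frac12X^2Z'+\frac13XZ$ both satisfy (\ref{evol0}) with
$\Th=0$. The second gives $Y''=X^2$, $Z''=0$, which is made trivial by $Y\mapsto Y-X^4/12$. So the
initial value determines $\Lambda$ only in the sense of Theorem \ref{thm_einstein}(iii).

\medskip
\noindent{\bf Example 2.}
The Sparling--Tod metric has the initial value $\Th=-1/w$, where $w=YZ'-ZY'$. In
\cite[\S7.3.1]{CDT} this function is used as the potential for all $X$, which gives $Y''=2Y/w^2$
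and $Z''=2Z/w^2$. For that system (\ref{wil}) yields $T^0_1=-8YY'/w^3\neq0$, so the dependence on
$X$ cannot be omitted. It can be found in closed form. Put $r=1-XY'/Y$ and $\gamma=\sqrt2$, and let
\[
\Lambda=\tfrac12wj^2-\gamma r^2j+\tfrac13\gamma X^2j^3,\qquad\mbox{where}\quad
wj=\gamma(r^2-X^2j^2),
\]
and $j$ is the root equal to $\gamma/w$ at $X=0$. Then $\Lambda|_{X=0}=-1/w$. The equation for $j$
says that the cubic is stationary in $j$, so (\ref{cdt}) becomes
\be\label{st}
Y''=j^2Y,\qquad Z''=j^2Z-\frac{4\gamma Xrj}{Y}.
\ee
Along the solutions $w'=-4\gamma Xrj$ and $r'=-rY'/Y-Xj^2$, and differentiating the equation for $j$
gives $j'=-2jY'/Y$. It follows that
\[
Y'''=-3j^2Y',\qquad Z'''=-3j^2Z'+\frac{12\gamma XrjY'}{Y^2},
\]
which is (\ref{evol0}). Thus (\ref{st}) is a torsion--free system for the Sparling--Tod metric.

\subsection{Non--zero cosmological constant}
Let $n$ be arbitrary, and let the non--zero entries of $\omega$ be
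$\omega_{i,i+n}=-\omega_{i+n,i}=1$ for $0\leq i<n$.

\medskip
\noindent{\bf Example 3.}
Put $H=\sum_iP^iP^{i+n}$ and $\Lambda=\frac12kH^2$. The system (\ref{potsys}) gives
\[
\dot P^i=2kHP^i,\qquad \dot P^{i+n}=-2kHP^{i+n}.
\]
So $H$ is conserved, and $V(\Lambda_A)=2k^2H^2P_A$. As $U=-\Lambda$, equation (\ref{evol}) holds.
The twistor lines are given by exponentials, and the metric (\ref{metric}) is polynomial.

\medskip
\noindent{\bf Example 4.}
Let $\Th$ be a solution of (\ref{heav}) with $k=0$ which is homogeneous of degree three in $p$.
Any function of $p^0,\dots,p^{n-1}$ with this homogeneity will do. Then $U=0$, so $R_A$ does not
involve $k$. We have $\p_AR_B=\p_BR_A$ by (\ref{heav}), and $p^AR_A=0$ by Euler's identity.
Differentiating the last relation gives $4R_A=0$. Hence $\Lambda=\Th(Y,P)$ solves (\ref{evol}) for
every $k$, and one function defines ASD Einstein metrics with all values of the scalar curvature.
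This is in the spirit of the hyper--K\"ahler/quaternionic K\"ahler correspondence \cite{Hay}.

\section{Conclusions and outlook}
We have shown that the ODEs for the twistor lines of any ASD structure can be recovered from their
values on one hypersurface of the twistor space, and that the potential form (\ref{potsys}) is
available exactly in the Einstein case. In that case the heavenly system is the only obstruction to
solving the evolution equation (\ref{evol}). The solution is obtained by integrating ordinary
differential equations, which is why no analyticity is needed.

Our results are local, and they reach Riemannian metrics only through complexification. It would be
useful to have reality conditions stated in terms of $\Lambda$. For $n=1$, equation (\ref{heav}) and
the equation of \cite{LN,DMoy} describe the same metrics in different gauges, and we have not worked
out the transformation between them. Finally, Theorem \ref{thm_general} includes the
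para--hypercomplex structures, but it does not answer Kry\'nski's question \cite{Kr} of how to
recognise them by point invariants of the ODEs.

\end{document}
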